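\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\E{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Dead ends for every generating set]{Dead ends in higher rank lamplighter groups for every finite generating set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cayley graphs of lamplighter groups with respect to arbitrary finite generating sets. We prove that for $n,d\geq 2$, every Cayley graph of $\Z_n\wr\Z^d$ contains dead end elements of arbitrarily large depth. The same holds for the wreath product of any nontrivial finite abelian group with any finitely generated abelian group of rank at least two. This was previously known for standard generating sets, and the corresponding statement for $\Z_2\wr\Z$ is false.
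\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to show that deep dead ends in the lamplighter groups
$$\Z_n\wr\Z^d,\qquad n\geq 2,\quad d\geq 2,$$
cannot be removed by any change of generators. An element of such a group records the states of an array of lamps indexed by $\Z^d$, together with the position of a cursor. The \emph{depth} of an element $g$, with respect to a finite generating set, is its distance to the nearest element of greater word length. An element of depth greater than one is a \emph{dead end}.

Depth is bounded, for each finite generating set, in infinite hyperbolic groups by Bogopol'ski\u{\i} \cite{bog} and in groups with more than one end by Lehnert \cite{lehnert}. Cleary and Taback \cite{ct} found the first infinite groups in which it is unbounded, namely $L_n=\Z_n\wr\Z$ with the generators $\{a,t\}$. The strongest extension of their theorem known to us is due to Silva \cite{silva}. It implies that if $A$ is a nontrivial finite group and $B$ is a finitely generated abelian group, then $A\wr B$ has unbounded depth for every \emph{standard} generating set, that is, every union of a generating set of $A$ and one of $B$.

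Such results need not survive a change of generators. Riley and Warshall \cite{rw} showed that unbounded depth is not a group invariant, and Warshall \cite{warlog} constructed a generating set for $L_2$ itself in which depth is bounded. Silva \cite{silva} found lamplighter groups over free products for which even a standard generating set has bounded depth. In the other direction, Warshall \cite{warheis} proved that the discrete Heisenberg group has unbounded depth for every finite generating set.

In Theorem \ref{thm:main} we prove that $A\wr B$ has dead ends of arbitrarily large depth \emph{with respect to every finite generating set}, whenever $A$ is a nontrivial finite abelian group and $B$ is a finitely generated abelian group of rank at least two. By Warshall's generating set for $L_2$, the condition on the rank cannot be dropped. As far as we know, these are the first groups of exponential growth shown to have this property.

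For standard generators, word length is governed by a travelling salesman problem, as described by Parry \cite{parry}. A general generator may move the cursor and change several lamps at once, and changes made by different letters may cancel, so no such formula is available. We therefore argue by contradiction. Start with the most expensive configuration in a cube of side $2L$. If depth is bounded, both ends of the cursor's route can be pushed to the boundary of the cube with a gain in length proportional to $L$. We surround the cube by thin strips of lit lamps, which we call \emph{wires}. Deleting a chain of wires allows us to close up the route, keep the gain, and start again. There is room to do this on the order of $L^{d-1}$ times, so the total gain is proportional to the volume of the cube.

Two estimates rule out such a gain. In Section \ref{sec:hard} we find configurations in the cube which are nearly the most expensive, and which remain so whatever help the wires provide. In Section \ref{sec:wires} we construct wires which can be lit at nearly optimal cost with two different net numbers of passes. Section \ref{sec:lengths} describes word length in the form we need, and Section \ref{sec:dead} contains the proof of the theorem.

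Several ingredients come from earlier work. Filling a large region with its most expensive configuration is the starting point of \cite{ct} and \cite{silva}. That bounded depth forces a linear gain is the idea behind the Fuzz Lemma of Warshall \cite{warlat}. Lemma \ref{lem:sweep} is the classical estimate of Few \cite{few}, and Lemma \ref{lem:measure} is a standard argument for subadditive sequences, as in Schreiber \cite{schreiber}. The use of thin parallel layers in Section \ref{sec:hard} is borrowed from the calculus of variations for divergence-free fields; see Tartar \cite{tartar} and Fonseca and M\"uller \cite{fm}. We prove the versions that we use.

\section{Background}
\label{sec:background}

\subsection{Wreath products}

Let $A$ and $B$ be abelian groups, written additively. We call the elements of $B$ \emph{sites}, and a function $f\colon B\to A$ a \emph{configuration}. The lamp at $x$ is \emph{lit} if $f(x)\neq0$. Sites act on configurations by $(x\cdot f)(y)=f(y-x)$. The wreath product $A\wr B$ consists of the pairs $(f,x)$ with $f$ finitely supported, multiplied by the rule
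$$(f,x)(f',x')=(f+x\cdot f',\,x+x').$$

\subsection{Dead end elements}

Let $G$ be an infinite group with a finite generating set $S$, and let $|g|$ denote word length. We may assume that $S=S^{-1}$.

\begin{definition}
The \emph{depth} of $g\in G$ is the least length of an element $g'$ with $|gg'|>|g|$. We say that $G$ has \emph{unbounded depth} with respect to $S$ if it contains elements of arbitrarily large depth.
\end{definition}

\section{Walks and word length in wreath products}
\label{sec:lengths}

From now on $A$ is a nontrivial finite abelian group, $B$ is a finitely generated abelian group of rank $d\geq2$, and $S=S^{-1}$ is a finite generating set for $G=A\wr B$. We write $s=(f_s,b_s)$ for $s\in S$.

\subsection{Coordinates}

The map $B\to B\otimes\R$ has finite kernel, and its image is a lattice. Whenever we refer to the position of a site, or evaluate a function on $B\otimes\R$ at a site, we mean its image.

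The convex hull of the points $b_s$ is the unit ball of a norm $\|\cdot\|$. Choose $s_1,\dots,s_d\in S$ so that the points $e_i=b_{s_i}$ are linearly independent vertices of this ball. Then
$$\|e_i\|=1\quad\text{for all }i,\qquad \|b_s\|\leq 1\quad\text{for all }s\in S.$$
We identify the finite index subgroup $\langle e_1,\dots,e_d\rangle$ of $B$ with $\Z^d$, and $B\otimes\R$ with $\R^d$. Distances are measured in the supremum norm unless $\|\cdot\|$ is mentioned.

A \emph{box} is a product of intervals $[a,b)$ with integer endpoints, and $Q_n=[0,n)^d$. We write $f1_U$ for the configuration which equals $f$ in $U$ and $0$ elsewhere. The letter $C$ denotes positive constants, which may change from line to line and depend only on the choices made so far.

\subsection{Walks and networks}

A \emph{step} is a pair $(x,s)\in B\times S$. It goes from $x$ to $x+b_s$ and has \emph{trace} $x\cdot f_s$. Its position is the midpoint of its two ends; thus a step lies in a set $U\subset\R^d$ if its midpoint does. Its \emph{reverse} $(x+b_s,s^{-1})$ has the same position and the opposite trace. Fix an integer $R$ so that the ends of every step, and the support of its trace, are at distance less than $R$ from its position.

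A \emph{walk} is a finite sequence of steps, each starting where the previous one ends. Its trace is the sum of the traces of its steps. The least length of a walk from $x$ to $y$ with trace $f$ is
$$\ell(x,f,y)=|(0,x)^{-1}(f,y)|,$$
and reversal gives $\ell(x,f,y)=\ell(y,-f,x)$. We call a walk \emph{blank} if its trace is zero. There is a constant $C_1$ such that any two sites $x,y$ are joined by a blank walk of length at most $C_1(1+\dist(x,y))$. Also, the lamp at $x$ can be changed by any prescribed amount, with no effect on the other lamps, by a closed walk at $x$ of length at most $C$.

A \emph{network} is a function $\omega\colon B\times S\to\N=\{0,1,2,\dots\}$, viewed as a multiset of steps and as a directed multigraph. Its \emph{trace} $\tr\omega$ is the sum of the traces of its steps, and its \emph{boundary} is
$$\partial\omega=\sum_{x,s}\omega(x,s)\,(\delta_{x+b_s}-\delta_x).$$
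Both sums are locally finite. We call $\omega$ \emph{closed} if $\partial\omega=0$. Connectedness refers to the underlying undirected graph. We write $|\omega|$ for the number of steps and $\omega|_U$ for the network of those steps which lie in $U$. Steps are always counted with multiplicity.

Since $A$ is abelian, the trace of a walk depends only on its network. By Euler's theorem, a finite connected closed network comes from a closed walk based at any of its vertices. Likewise a finite connected network with boundary $\delta_y-\delta_x\neq 0$ comes from a walk from $x$ to $y$. Adding a step and its reverse changes neither trace nor boundary, so any site can be made a vertex at a cost of two steps.

The next two lemmas allow us to join and to cut networks.

\begin{lemma}
\label{lem:sweep}
Let $n\geq1$, let $X$ be a set of sites within distance $2n$ of the origin, and let $f$ be supported in $X$. There is a closed walk with trace $f$ which passes through $0$ and every site of $X$, and has length at most $Cn(1+\#X)^{1-1/d}$.
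\end{lemma}

\begin{proof}
Let $k=\lceil(1+\#X)^{1/d}\rceil$, so that $k\leq Cn$. Divide $[-2n,2n]^d$ into $k^d$ equal cubes, ordered so that consecutive cubes are adjacent. For each cube in turn, visit a site nearest to its center and then the sites of $X$ in it, setting each lamp as it is reached. Using blank walks between visits, this takes at most $C(k^d+\#X)n/k$ steps. Starting and finishing at $0$ takes at most $Cn$ more.
\end{proof}

A step is \emph{marginal} for a box $U$ if it lies within $2R$ of the boundary of $U$.

\begin{lemma}
\label{lem:cut}
Let $U$ be a box, and let $\omega$ be a closed network each of whose components has a step outside $U$. Let $X$ be the set of sites within $R$ of a marginal step of $\omega$. Then:
\begin{enumerate}
\item every component of $\omega|_U$ has a vertex in $X$;
\item $\partial(\omega|_U)$ is supported in $X$, and its absolute value at a site is at most the number of ends of marginal steps there;
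\item $\tr(\omega|_U)$ agrees with $(\tr\omega)1_U$ outside $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a step in $U$ and a step outside $U$ share a vertex, then both are marginal. Every component of $\omega|_U$ has such a vertex, which gives (1). For (2), note that $\partial(\omega|_U)=-\partial(\omega|_{\R^d\setminus U})$, and that both sides vanish except at such vertices. A discrepancy in (3) at a site is caused by a step within $R$ of that site and on the other side of the boundary of $U$. Such a step is marginal.
\end{proof}

\subsection{The local cost of a configuration}

We obtain lower bounds for word length by counting steps in disjoint boxes. Call a linear function $p\colon\R^d\to\R$ \emph{admissible} if $p(b_s)\leq1$ for all $s\in S$. Equivalently, $|p(v)|\leq\|v\|$ for all $v$.

\begin{definition}
For a configuration $f$, a box $T$ and an admissible $p$, let
$$W_p(f,T)=\inf_\omega\sum_{(x,s)\text{ in }T}\omega(x,s)\,(1-p(b_s)).$$
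The infimum is over all finite connected closed networks $\omega$ which have a step outside $T$ and whose trace agrees with $f$ in $T$. We write $W=W_0$.
\end{definition}

Thus $W(f,T)$ is the number of steps which a closed walk must spend in $T$ to produce $f$ there, when its steps elsewhere are free. The quantity $W_p$ is unchanged when $f$ and $T$ are translated by the same element of $\Z^d$. Reversing every step shows that
\begin{equation}
\label{eq:reverse}
W_{-p}(-f,T)=W_p(f,T).
\end{equation}

\section{Expensive configurations in a cube}
\label{sec:hard}

Put
$$\ell_n(f)=\ell(0,f1_{Q_n},0),\qquad \gamma=\limsup_{n\to\infty}\,n^{-d}\max_f\ell_n(f).$$
By Lemma \ref{lem:sweep}, $\ell_n\leq Cn^d$, so $\gamma$ is finite. For a particular $f$, free travel outside the cube may be a great help. We show that for the worst configurations it is negligible.

\begin{proposition}
\label{prop:hard}
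We have $\displaystyle\liminf_{n\to\infty}\,n^{-d}\max_f W(f,Q_n)\geq\gamma$.
\end{proposition}

We prove Proposition \ref{prop:hard} through four lemmas. They use the ergodic decomposition and the mean ergodic theorem for actions of $\Z^d$. Invariance and ergodicity always refer to translation by $\Z^d$.

\begin{lemma}
\label{lem:measure}
There is an ergodic invariant probability measure $\mu$ on $A^B$ with $\lim_{n} n^{-d}\int\ell_n\,d\mu\geq\gamma$.
\end{lemma}

\begin{proof}
Fix $n$, let $N$ be large, and choose one of the $n^d$ cosets of $n\Z^d$ in $\Z^d$. Light each cube $z+Q_n\subset Q_N$, with $z$ in that coset, by a shortest closed walk based at $z$. By Lemma \ref{lem:sweep}, we can join the corners $z$ at a cost of $CN^dn^{1-d}$, and light the remaining $O(N^{d-1})$ sites at a cost of $o(N^d)$. Averaging over the cosets gives, uniformly in $f$,
\begin{equation}
\label{eq:subadd}
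\ell_N(f)\leq n^{-d}\sum_{z\in\Z^d\cap Q_N}\ell_n((-z)\cdot f)+CN^dn^{1-d}+o(N^d).
\end{equation}
Integrating this inequality and using $d\geq2$, we see that the limit $\gamma(\mu)=\lim_n n^{-d}\int\ell_n\,d\mu$ exists for every invariant $\mu$.

Choose configurations $f_N$ with $N^{-d}\ell_N(f_N)\to\gamma$ along a subsequence. Let $\mu_0$ be a limit point, along this subsequence, of the uniform distributions on the translates $(-z)\cdot f_N$ with $z\in\Z^d\cap Q_N$. Then $\mu_0$ is invariant. Since $\ell_n$ is continuous, \eqref{eq:subadd} gives $\gamma\leq n^{-d}\int\ell_n\,d\mu_0+Cn^{1-d}$ for every $n$, and so $\gamma(\mu_0)\geq\gamma$. By bounded convergence, $\gamma(\mu_0)$ is the average of $\gamma(\mu)$ over the ergodic components $\mu$ of $\mu_0$. One of these components has the required property.
\end{proof}

Fix such a measure $\mu$. We next measure the cost of lighting a typical configuration while carrying a net flow $J\in\R^d$ across the cube. For a finite network $\omega$, let
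$$\tau_n(\omega,J)=\sup_h\Big|\sum_x\partial\omega(x)h(x)-\int_{Q_n}J\cdot\nabla h\,\Big|,$$
where $h$ ranges over the $1$-Lipschitz functions on $\R^d$. Define
$$\Phi_n(J,f)=\inf_\omega\big\{|\omega|+C_1\|\partial\omega\|_{\ell^1}+C_1\tau_n(\omega,J)\big\},$$
where $\omega$ ranges over the finite connected networks which have $0$ as a vertex and trace $f1_{Q_n}$. Finally, let
$$\phi(J)=\liminf_{n\to\infty}\,n^{-d}\int\Phi_n(J,f)\,d\mu(f).$$

\begin{lemma}
\label{lem:convex}
The function $\phi$ is finite and convex, and $\phi(0)\geq\gamma$.
\end{lemma}

\begin{proof}
Finiteness follows by taking $\omega$ to be a closed walk from Lemma \ref{lem:sweep}. By Kantorovich duality, $\tau_n(\omega,0)$ is the least total distance in a pairing of the positive units of $\partial\omega$ with its negative units. Joining each pair by a blank walk makes $\omega$ closed. Hence $\ell_n(f)\leq\Phi_n(0,f)$, and $\phi(0)\geq\gamma$.

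For convexity, let $J=(1-\theta)J_0+\theta J_1$ with $0<\theta<1$, and put $v=J_1-J_0$. Since $d\geq2$, there is a nonzero vector $\xi$ with $\xi\cdot v=0$. For $t>0$, let $Y_t$ be the set of $x\in\R^d$ for which the fractional part of $\xi\cdot x/t$ is less than $\theta$. The vector field equal to $J_1$ on $Y_t$ and $J_0$ elsewhere differs from $J$ by $(1_{Y_t}-\theta)v$, which is divergence-free. So for a Lipschitz function $g$,
$$\int_{Q_1}(1_{Y_t}-\theta)\,v\cdot\nabla g=\int_{\partial Q_1}(1_{Y_t}-\theta)\,g\,(v\cdot\mathbf n),$$
where $\mathbf n$ is the outward normal. On a face where $v\cdot\mathbf n\neq0$, the function $\xi\cdot x$ is not constant, so $1_{Y_t}-\theta$ tends weakly to $0$ there as $t\to0$. Let $\eta(t)$ be the supremum of the absolute value of these integrals over all $1$-Lipschitz $g$. We may assume $g(0)=0$, so the Arzel\`a--Ascoli theorem gives $\eta(t)\to0$. Also, the volume of $Y_t\cap Q_1$ tends to $\theta$.

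Fix $t$ and positive integers $n_0,n_1$, and let $N$ be large. Pack $Q_N\cap NY_t$ with cubes $z+Q_{n_1}$, and $Q_N\setminus NY_t$ with cubes $z+Q_{n_0}$, where $z\in\Z^d$, leaving $o(N^d)$ sites uncovered. For each cube $z+Q_{n_i}$, take a network competing in the definition of $\Phi_{n_i}(J_i,(-z)\cdot f)$ and translate it by $z$. Add these networks, and use Lemma \ref{lem:sweep} to join the corners and light the uncovered sites. The last operation does not alter the boundary. By the triangle inequality and rescaling,
\begin{multline*}
\Phi_N(J,f)\leq\sum_{\text{cubes }z+Q_{n_i}}\Phi_{n_i}(J_i,(-z)\cdot f)\\
+\big(C\min(n_0,n_1)^{1-d}+C_1\eta(t)+o(1)\big)N^d.
\end{multline*}
Integrate and divide by $N^d$. Let $N\to\infty$, then $t\to0$, and then $n_0,n_1\to\infty$ along sequences realizing $\phi(J_0)$ and $\phi(J_1)$. We obtain $\phi(J)\leq(1-\theta)\phi(J_0)+\theta\phi(J_1)$.
\end{proof}

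Consider a random network $\omega$ whose law is invariant. Its \emph{density} and \emph{mean flow} are
$$\alpha(\omega)=\E\sum_{(x,s)\text{ in }Q_1}\omega(x,s),\qquad J(\omega)=\E\sum_{(x,s)\text{ in }Q_1}\omega(x,s)\,b_s\in\R^d.$$
We say that $\omega$ \emph{realizes} $\mu$ if its density is finite, its trace has law $\mu$, and almost surely it is closed and has no finite component.

\begin{lemma}
\label{lem:stationary}
If $\omega$ is ergodic and realizes $\mu$, then $\phi(J(\omega))\leq\alpha(\omega)$.
\end{lemma}

\begin{proof}
Write $J=J(\omega)$ and $\omega_n=\omega|_{Q_n}$, and let $\nu_n$ be the number of steps of $\omega$ which are marginal for $Q_n$. Then $\E|\omega_n|=\alpha(\omega)n^d$ and $\E\nu_n=O(n^{d-1})$. By Lemmas \ref{lem:cut} and \ref{lem:sweep}, adding a closed walk of length at most $Cn(1+\nu_n)^{1-1/d}$ makes $\omega_n$ connected, with $0$ as a vertex and with trace $(\tr\omega)1_{Q_n}$. The expected length of this walk is $o(n^d)$ by Jensen's inequality. Moreover $\|\partial\omega_n\|_{\ell^1}\leq2\nu_n$. It remains to show that $\E\,\tau_n(\omega_n,J)=o(n^d)$.

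Rescaling shows that $n^{-d}\tau_n(\omega_n,J)$ is the supremum of $|\Delta_n(g)|$ over all $1$-Lipschitz $g$ with $g(0)=0$, where
$$\Delta_n(g)=n^{1-d}\sum_x\partial\omega_n(x)\,g(x/n)-\int_{Q_1}J\cdot\nabla g.$$
If $g$ is smooth, the first term equals
$$n^{-d}\sum_{x,s}\omega_n(x,s)\,b_s\cdot\nabla g(x/n)+O(n^{-d-1}|\omega_n|).$$
Divide $Q_1$ into small cubes on which $\nabla g$ is nearly constant, and apply the mean ergodic theorem to their dilates. This shows that $\E|\Delta_n(g)|\to0$.

For any Lipschitz $g$ and large $n$, the divergence theorem gives
$$|\Delta_n(g)|\leq C\big(n^{1-d}\nu_n+\|J\|\big)\sup_{[-1,2]^d}|g|,$$
and the factor in parentheses has bounded expectation. For any $\epsilon>0$, the $1$-Lipschitz functions vanishing at $0$ lie within $\epsilon$, uniformly on $[-1,2]^d$, of a finite set of smooth functions. Since $\Delta_n$ is linear, $\E\sup_g|\Delta_n(g)|\to0$.
\end{proof}

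\begin{lemma}
\label{lem:dual}
For every $\epsilon>0$ there are an integer $n$, a configuration $f$ and an admissible $p$ with $W_p(f,Q_n)\geq(\gamma-\epsilon)n^d$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:convex} there is a linear function $p_0$ with $\phi(J)\geq\gamma+p_0(J)$ for all $J$. By Lemma \ref{lem:stationary},
\begin{equation}
\label{eq:support}
\alpha(\omega)-p_0(J(\omega))\geq\gamma
\end{equation}
for every ergodic $\omega$ realizing $\mu$. The inequality then holds for every $\omega$ realizing $\mu$. Indeed, since $\mu$ is ergodic, almost every ergodic component of $\omega$ again realizes $\mu$.

We first check that $p_0$ is admissible. Let $q$ be the exponent of $A$, and let $f$ have law $\mu$. Take $q$ copies of every step in $B\times S$; this network is closed and connected and has zero trace. At each site $x$, add the translate of a fixed closed walk, depending only on $f(x)$, which sets that lamp to $f(x)$. The result realizes $\mu$. Now fix $s\in S$ and add $kq$ more copies of $(x,s)$ for every $x\in B$. The network still realizes $\mu$, and the left side of \eqref{eq:support} changes by $kq\,[B:\Z^d]\,(1-p_0(b_s))$. Letting $k\to\infty$ gives $p_0(b_s)\leq1$.

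Choose $0<\theta<1$ with $(1-\theta)\gamma>\gamma-\epsilon$, and let $p=(1-\theta)p_0$. Then $1-p(b_s)\geq\theta$ for all $s$, and every $\omega$ realizing $\mu$ satisfies
\begin{equation}
\label{eq:strict}
\alpha(\omega)-p(J(\omega))\geq(1-\theta)\gamma>\gamma-\epsilon.
\end{equation}

Suppose that $W_p(f,Q_n)<(\gamma-\epsilon)n^d$ for all $n$ and $f$, and choose a network witnessing this for each $n$ and each value of $f1_{Q_n}$. Let $f$ have law $\mu$, and let $z$ be independent of $f$ and uniform in $\Z^d\cap Q_n$. Restrict the chosen network to $Q_n$ and translate it by $-z$, obtaining a random network $\omega_n$. Then
\begin{equation}
\label{eq:fatou}
\E\sum_{(x,s)\text{ in }Q_1}\omega_n(x,s)(1-p(b_s))\leq\gamma-\epsilon.
\end{equation}
The expected multiplicity of each step is at most $\gamma/\theta$. So a subsequence converges in law, in the product topology of $\N^{B\times S}$, to a random network $\omega$. Its law is invariant, since translation by $e_i$ changes the law of $\omega_n$ by $O(1/n)$ in total variation.

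Fix a bounded region. With probability tending to one, it lies inside $Q_n-z$ and more than $2R$ from the boundary of that cube. In that case $\omega_n$ has zero boundary in the region, has no component contained in the region, and has trace $(-z)\cdot f$ there. The configuration $(-z)\cdot f$ has law $\mu$. These conditions involve finitely many steps, so they pass to the limit. By Fatou's lemma, \eqref{eq:fatou} also holds for $\omega$, and in particular $\alpha(\omega)$ is finite. Thus $\omega$ realizes $\mu$ and violates \eqref{eq:strict}.
\end{proof}

To remove the term involving $p$, we alternate layers of $f$ and $-f$.

\begin{proof}[Proof of Proposition \ref{prop:hard}]
Let $\epsilon>0$, and take $n,f,p$ from Lemma \ref{lem:dual}. For large $N$, define
$$H(x)=\min\Big\{\dist\big(p(x),\,2\sqrt N\,\Z\big),\ \dist_{\|\cdot\|}\big(x,\,\R^d\setminus[R,N-R]^d\big)\Big\}.$$
This function is $1$-Lipschitz for $\|\cdot\|$, and it vanishes at both ends of every step outside $Q_N$.

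Call a cube $z+Q_n\subset Q_N$ with $z\in n\Z^d$ \emph{good} if, for some sign $\sigma_z=\pm1$, the function $H-\sigma_zp$ is constant on the $R$-neighborhood of the cube. If $p=0$, every cube is good. Otherwise a cube is good unless it lies within $O(\sqrt N)$ of the boundary of $Q_N$, or within $O(1)$ of one of the $O(\sqrt N)$ hyperplanes $p(x)\in\sqrt N\,\Z$ which come near $Q_N$. So the good cubes have total volume $(1-o(1))N^d$. Let $F$ equal $z\cdot(\sigma_zf)$ on each good cube $z+Q_n$, and $0$ elsewhere.

Let $\omega$ compete in the definition of $W(F,Q_N)$. As $\omega$ is closed, the increments of $H$ along its steps sum to zero, and only the steps in $Q_N$ contribute. Hence the number of steps of $\omega$ in $Q_N$ is
$$\sum_{(x,s)\text{ in }Q_N}\omega(x,s)\big(1-H(x+b_s)+H(x)\big).$$
Every term is nonnegative. The terms from a good cube add up to at least $W_{\sigma_zp}(\sigma_zf,Q_n)$, which is at least $(\gamma-\epsilon)n^d$ by \eqref{eq:reverse}. Therefore $W(F,Q_N)\geq(\gamma-\epsilon-o(1))N^d$.
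\end{proof}

\section{Wires}
\label{sec:wires}

Fix one of the basis vectors $e=e_i$. To simplify notation we take $i=1$, and write $T(a,b;r)=[a,b)\times[-r,r)^{d-1}$.

A \emph{pattern} is a nonzero configuration $w$ which is supported within a bounded distance of the axis $\R e$ and satisfies $(me)\cdot w=w$ for some integer $m\geq1$. Every such $m$ is called a \emph{period}. We write $w[a,b)$ for the part of $w$ whose first coordinate lies in $[a,b)$.

\begin{definition}
Let $w$ be a pattern, $c\in\R$ and $j\in\Z$.
\begin{enumerate}
\item We say that $w$ \emph{requires rate} $c$ if, for some period $M$ and some integer $D$, the box $T=T(0,M;D)$ contains the support of $w[0,M)$ and $W(w,T)\geq cM$.
\item We say that $w$ \emph{carries flux $j$ at rate $c$} if, for some period $m$, there is a connected network with at most $cm$ steps which has $0$ and $me$ as vertices, trace $w[0,m)$, and boundary $j(\delta_{me}-\delta_0)$.
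\end{enumerate}
\end{definition}

Both properties persist when the period is replaced by a multiple, and the first persists when $D$ is increased. By reversal, $-w$ requires the same rates as $w$, and carries the opposite fluxes at the same rates.

\begin{proposition}
\label{prop:wires}
For every $\epsilon>0$ there are patterns $u,w$, real numbers $c_u,c_w$ and distinct integers $j,j'$ such that:
\begin{enumerate}
\item $u$ requires rate $c_u$ and carries flux $1$ at rate $c_u+\epsilon$;
\item $w$ requires rate $c_w$ and carries both flux $j$ and flux $j'$ at rate $c_w+\epsilon$.
\end{enumerate}
\end{proposition}

The proof rests on two lemmas, the first of which is part (1).

\begin{lemma}
\label{lem:straight}
For every $\epsilon>0$, some pattern $u$ requires a rate $c$ and carries flux $1$ at rate $c+\epsilon$.
\end{lemma}

\begin{proof}
Let $u_0=\sum_{k\in\Z}(ke)\cdot f_{s_1}$, which is invariant under translation by $e$. For a large integer $m$, obtain $u$ from $u_0$ by adding a fixed nonzero element of $A$ at each site of $m\Z e$. Then $u(0)\neq u(e)$, so for some $y\in\{0,e\}$ all of the sites $y+kme$ are lit.

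The walk $s_1^m$ from $0$ to $me$ has a trace which differs from $u[0,m)$ at a bounded number of sites, all within $C$ of its two ends. So $u$ carries flux $1$ at rate $1+C/m$.

Since $\|e\|=1$, the open $\|\cdot\|$-balls of radius $m/2$ about the sites $y+kme$ are disjoint. For large $D$, the box $T=T(0,M;D)$ contains at least $M/m-C$ of them. Consider a closed walk which has a step outside $T$ and whose trace agrees with $u$ in $T$. It must enter each of these balls, come within $C$ of the center, and leave. A step moves the cursor by at most $1$ in the norm $\|\cdot\|$, so at least $m-C$ steps lie in each ball. Taking $M$ large, we see that $u$ requires rate $1-C/m$. The constants do not depend on $m$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:tight}
For every pattern $w$ and every $\epsilon>0$, there are $c$ and $j$ such that $w$ requires rate $c$ and carries flux $j$ at rate $c+\epsilon$.
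\end{lemma}

\begin{proof}
Let $m_0$ be a period of $w$, and let its support lie within $\rho$ of the axis. We write $C_w$ for constants which may also depend on $w$, $m_0$ and $\rho$. We choose, in this order, a large multiple $K$ of $m_0$, a small $\theta>0$, a large integer $D>\rho$, and a large multiple $M$ of $m_0$.

Let $T=T(0,M;D)$ and $c=W(w,T)/M$, so that $w$ requires rate $c$. Walking along the axis and back, with a detour to each lit lamp, shows that $c\leq C_w$. Let $\omega$ attain $W(w,T)$. We will cut a short piece out of $\omega$ and repair it.

For each multiple $r$ of $5R$ with $\rho<r\leq D-5R$, let $n_r$ count the steps of $\omega$ in $T$ whose distance from the axis is within $2R$ of $r$. These sets of steps are disjoint, so $\sum_r n_r\leq C_wM$. The harmonic series diverges. Hence if $D$ is large enough, independently of $M$, some $r$ satisfies $n_r\leq\theta M/r$. Fix this $r$ and put $m=Kr$.

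Consider the boxes $U_a=T(a,a+m;r)$, where $a\in m_0\Z$ and $3R\leq a\leq M-m-3R$. There are $(1+o(1))M/m_0$ of them as $M\to\infty$, since $m\leq KD$. All steps marginal for $U_a$ lie in $T$. Let $\nu'_a$ count the marginal steps of $\omega$ within $2R$ of the hyperplanes $x_1=a$ and $x_1=a+m$. Let $\nu''_a$ count the other marginal steps; these are among the steps counted by $n_r$.

A given step lies in at most $m/m_0$ of the slabs $a\leq x_1<a+m$, and it contributes to $\nu'_a$ for at most $C$ values of $a$. So for large $M$, the averages over $a$ of $|\omega|_{U_a}|$, $\nu'_a$ and $\nu''_a$ are at most
$$(c+o(1))m,\qquad C_w,\qquad 2\theta K,$$
respectively.

Apply Lemma \ref{lem:cut} to $U_a$, and call $ae$ and $(a+m)e$ the \emph{terminals}. Each marginal step accounts for at most $C$ sites of the exceptional set $X$ and at most two units of boundary. These lie within $Cr$ of a terminal if the step is counted by $\nu'_a$, and within $Cm$ of a terminal in any case. Join each site of $X$ to a nearest terminal by a closed walk which corrects the lamp at that site. Move each unit of boundary to a nearest terminal by a blank walk, and make both terminals vertices. This takes at most $C(1+r\nu'_a+m\nu''_a)$ steps.

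The resulting network has trace $w[a,a+m)$ and boundary $j(\delta_{(a+m)e}-\delta_{ae})$ for some integer $j$. Each of its components contains a terminal. It has a vertex near every lit site, and $w$ has a lit site in every period. So there is a sequence of vertices from one terminal to the other with consecutive distances at most $C_w$. If there are two components, we can therefore join them by a blank walk and its reverse, at a cost of $C_w$.

For some $a$, the total number of steps is at most its average, which is bounded by
$$m\big(c+o(1)+C_w/K+C\theta K\big).$$
Our choices make this at most $m(c+\epsilon)$. Translating by $-ae$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wires}]
Take $u$ from Lemma \ref{lem:straight}, applied with $\epsilon/2$, and let $m$ be a period of $u$. We pass gradually from $u$ to $-u$. Let $K$ be large. For $0\leq t\leq K$, let $w_t$ be the pattern of period $Km$ which on the block $km\leq x_1<(k+1)m$, for $0\leq k<K$, equals $-u$ if $k<t$ and $u$ otherwise. Thus $w_0=u$ and $w_K=-u$.

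The patterns $w_t$ and $w_{t+1}$ differ in one block out of every $K$, and every block of either one contains a lit site. A network which lights a block has a vertex near that block. We can then change the sign of the block by attaching a closed walk whose length is bounded in terms of $u$ and $m$. Consequently, for large $K$, any flux carried by one of $w_t,w_{t+1}$ at rate $c$ is carried by the other at rate $c+\epsilon/2$.

Using Lemma \ref{lem:tight}, choose $c_t$ and $j_t$ so that $w_t$ requires rate $c_t$ and carries flux $j_t$ at rate $c_t+\epsilon/2$. By the choice of $u$, we may take $j_0=1$ and $j_K=-1$. Hence $j_t\neq j_{t+1}$ for some $t$. Let $c_w=\max(c_t,c_{t+1})$, and let $w$ be whichever of $w_t,w_{t+1}$ corresponds to this maximum. Then $w$ requires rate $c_w$ and carries both $j_t$ and $j_{t+1}$ at rate $c_w+\epsilon$.
\end{proof}

\section{Properties of the Cayley graphs of higher rank lamplighter groups}
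\label{sec:dead}

\subsection{Dead end elements}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
Let $A$ be a nontrivial finite abelian group, and let $B$ be a finitely generated abelian group of rank at least two. Then $A\wr B$ contains dead end elements of arbitrarily large depth with respect to every finite generating set.
\end{theorem}

For a positive integer $L$, let $\Lambda=[-L,L)^d$. For a finitely supported configuration $O$, put
$$M(O)=\max\{\ell(0,f+O,0): f\text{ is supported in }\Lambda\}.$$
The assumption of bounded depth enters only through the following lemma.

\begin{lemma}
\label{lem:gain}
Suppose that depth is bounded with respect to $S$. Then there are $\kappa,\delta>0$ with the following property. For every $L\geq2\kappa$ and every $O$, there are a configuration $f$ supported in $\Lambda$ and sites $x,y$ within $\kappa$ of the boundary of $\Lambda$ such that
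$$\ell(x,f+O,y)\geq M(O)+\delta L.$$
\end{lemma}

\begin{proof}
Let $k$ bound the depth, and put $\kappa=2Rk$ and $\delta=1/(2\kappa)$. Apply the definition of depth to the element $(0,x)^{-1}(f+O,y)$. It shows that we can always increase $\ell(x,f+O,y)$ by at least one, by moving $y$ a distance less than $\kappa$ and changing $f$ only at distance less than $\kappa$ from the old position of $y$.

Start with $x=y=0$ and with $f$ attaining $M(O)$. Repeat this operation as long as $\dist(0,y)\leq L-\kappa$. Throughout, $y$ and the support of $f$ remain in $\Lambda$. There are only finitely many such pairs $(f,y)$, and the length increases strictly, so the process stops. By then it has run at least $(L-\kappa)/\kappa\geq\delta L$ times. Finally, use the identity $\ell(x,f+O,y)=\ell(y,-f-O,x)$ to move $x$ near the boundary in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
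Suppose that depth is bounded with respect to $S$, and take $\kappa,\delta$ from Lemma \ref{lem:gain}. We will choose a large integer $K$, then a small $\epsilon>0$, and then a small $\beta$ with $0<\beta<1/(10K)$. With these fixed, $L$ tends to infinity through multiples of $K$. The constants $C$ do not depend on these parameters, while the terms $O(\cdot)$ and $o(\cdot)$ may depend on all of them except $L$.

\smallskip
\emph{Placing the wires.}
A \emph{station} is a point of $(L/K)\Z^d$ on the boundary of the cube $[-L-L/K,\,L+L/K]^d$. An \emph{edge} is a segment in that boundary from a station $a$ to a station $a+(L/K)e_i$. Since $d\geq2$, the stations and edges form a connected graph. Its number of edges $n_K$ does not depend on $L$. For large $L$, every site within $\kappa$ of the boundary of $\Lambda$ is within $3L/K$ of a station.

Apply Proposition \ref{prop:wires} with $\epsilon$ in each direction $e_i$, obtaining patterns $u_i,w_i$ and fluxes $j_i\neq j'_i$. Let $m$ be a common multiple of the periods witnessing its conclusions, and let $D$ be the largest of the corresponding widths. Let $j_*\geq1$ bound all $|j_i|$ and $|j_i'|$. Let $\lambda$ be the largest multiple of $m$ not exceeding $L/K-2\lceil2\beta L\rceil$.

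For the edge from $a$ to $a+(L/K)e_i$, take the box given by $0\leq x_i<\lambda$ and $-D\leq x_k<D$ for $k\neq i$. Translate it by all of the vectors
$$a+\lceil2\beta L\rceil e_i+y,\qquad y\in2D\Z^d,\quad y_i=0,\quad \dist(0,y)\leq\beta L-D.$$
For large $L$ this gives at least $4N$ disjoint boxes, where
$$N=\Big\lfloor\tfrac14\big(\beta L/(2D)\big)^{d-1}\Big\rfloor.$$
In these boxes the $i$th coordinate stays at least $2\beta L$ from $(L/K)\Z$, and each other coordinate stays within $\beta L$ of the corresponding coordinate of $a$. It follows that boxes belonging to different edges are disjoint. All of the boxes are disjoint from $\Lambda$, and more than $R$ from every station when $L$ is large.

Along each edge in direction $e_i$, fill $N$ boxes with the corresponding translates of each of
$$u_i[0,\lambda),\qquad -u_i[0,\lambda),\qquad w_i[0,\lambda),\qquad -w_i[0,\lambda).$$
We call these translated configurations \emph{wires}. The \emph{price} of a wire is $\lambda$ times the required rate given for its pattern by Proposition \ref{prop:wires}. The fluxes \emph{available} to the four kinds of wire are
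$$\{1\},\qquad\{-1\},\qquad\{j_i,j_i'\},\qquad\{-j_i,-j_i'\},$$
respectively.

The two ends of a wire are within $3\beta L$ of the two stations of its edge, and we can attach them to those stations by blank walks. So if $j$ is available to a wire, then that wire is the trace of a connected network which contains both stations, has boundary $j(\delta_{a+(L/K)e_i}-\delta_a)$, and whose number of steps is at most
\begin{equation}
\label{eq:wirecost}
(\text{price of the wire})+\sigma L,\qquad\text{where }\sigma=\epsilon+Cj_*\beta.
\end{equation}

Let $O_0$ consist of all the wires, together with one lit lamp at each station. If $O$ is obtained from $O_0$ by deleting some wires, let $P(O)$ be the total price of those which remain.

\smallskip
\emph{A lower bound for $M(O_0)$.}
By Proposition \ref{prop:hard}, there is a configuration $F$ supported in $\Lambda$ with $W(F,\Lambda)\geq(\gamma-o(1))(2L)^d$. A closed walk with trace $F+O_0$ must light the stations, so it has a step outside $\Lambda$ and outside the boxes of all the wires. Counting its steps in these disjoint boxes gives
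\begin{equation}
\label{eq:lower}
M(O_0)\geq(\gamma-o(1))(2L)^d+P(O_0).
\end{equation}

\smallskip
\emph{Deleting wires.}
We construct $O_1,\dots,O_N$, deleting at most one wire from each edge at each stage. Given $O_{t-1}$ with $t\leq N$, take $f,x,y$ from Lemma \ref{lem:gain}. Choose stations $a$ and $a'$ within $3L/K$ of $x$ and $y$, and a simple path of edges from $a$ to $a'$. From each edge of the path, delete a wire of type $u_i$ if the edge is crossed in the direction $e_i$, and of type $-u_i$ otherwise. Such a wire is still present because $t-1<N$. Call the result $O_t$. By \eqref{eq:wirecost},
$$\ell(a,O_{t-1}-O_t,a')\leq P(O_{t-1})-P(O_t)+n_K\sigma L.$$

The lamp at $a$ is lit in $f+O_t$. A shortest closed walk at $0$ with this trace therefore passes within $2R$ of $a$. Extending it to $a$ and changing its base point, we find $\ell(a,f+O_t,a)\leq M(O_t)+C$. Now follow a blank walk from $x$ to $a$, this closed walk, the walk from $a$ to $a'$ which lights the deleted wires, and a blank walk from $a'$ to $y$. The trace is $f+O_{t-1}$, and so
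$$M(O_{t-1})+\delta L\leq M(O_t)+P(O_{t-1})-P(O_t)+n_K\sigma L+CL/K.$$
Summing over $t$ gives
\begin{equation}
\label{eq:sum}
M(O_0)-P(O_0)+N\delta L\leq M(O_N)-P(O_N)+NL(n_K\sigma+C/K).
\end{equation}

\smallskip
\emph{An upper bound for $M(O_N)$.}
Consider an edge in direction $e_i$. Its remaining wires of types $\pm u_i$ have total flux between $-N$ and $N$. All of its $N$ pairs of wires of types $w_i$ and $-w_i$ are still present. Each pair can be given total flux $0$, $j_i-j_i'$ or $j_i'-j_i$. Since $j_i\neq j_i'$, we can choose these so that the total flux along the edge is less than $|j_i-j_i'|$ in absolute value. We cancel the remainder with at most $2j_*$ blank walks between the two stations.

Do this for every edge, and add a closed walk through $0$ and all the stations which lights the lamps at the stations. We obtain a connected closed network with trace $O_N$. There are at most $4Nn_K$ wires, so \eqref{eq:wirecost} gives
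$$\ell(0,O_N,0)\leq P(O_N)+4Nn_K\sigma L+O(L).$$
By the definition of $\gamma$, every $f$ supported in $\Lambda$ satisfies $\ell(0,f,0)\leq(\gamma+o(1))(2L)^d$, uniformly in $f$. Since $d\geq2$, it follows that
\begin{equation}
\label{eq:upper}
M(O_N)\leq(\gamma+o(1))(2L)^d+P(O_N)+4Nn_K\sigma L.
\end{equation}

\smallskip
\emph{The contradiction.}
Substituting \eqref{eq:lower} and \eqref{eq:upper} into \eqref{eq:sum} yields
$$N\delta L\leq NL(5n_K\sigma+C/K)+o(L^d).$$
The ratio $NL/L^d$ tends to a positive limit. Dividing by $NL$ and letting $L\to\infty$, we get
$$\delta\leq C/K+5n_K\epsilon+Cn_Kj_*\beta.$$
Choose $K$ so that the first term is less than $\delta/3$, and then $\epsilon$ so that the second is. This fixes $j_*$, and we choose $\beta$ so that the third term is also less than $\delta/3$. This is a contradiction.
\end{proof}

\subsection{Complete growth series}

The complete growth series of $G$ with respect to $S$ is $\sum_{g\in G}g\,z^{|g|}$, with coefficients in the group semiring $\N G$. Bagnoud and Bodart \cite[Corollary 2.7]{bb} proved that this series is not $\N G$-rational when $G$ is infinite and has unbounded depth with respect to $S$. Theorem \ref{thm:main} therefore has the following consequence.

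\begin{corollary}
Let $G=A\wr B$ be as in Theorem \ref{thm:main}. There is no finite symmetric generating set for which the complete growth series of $G$ is $\N G$-rational.
\end{corollary}

\subsection{More general wreath products}

Some finiteness condition on $A$ is necessary. With its standard generators, $\Z\wr\Z^d$ has no dead ends, since the absolute value of the lamp under the cursor can always be increased. We use the commutativity of $A$ whenever we reorder the steps of a walk, so our proof does not cover the nonabelian lamp groups which Silva \cite{silva} treats for standard generators. We do not know whether Theorem \ref{thm:main} holds for finite nonabelian $A$. The proof also gives no estimate for the length of the shortest element of a given depth.

\end{document}
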